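# Graphs of Bounded Stretch-width Have Logarithmic Clique-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stretch-width is a width parameter defined by Bonnet and Duron [IPEC 2023]. Like twin-width, it asks for a contraction sequence, but the red edges must also stay short in one fixed order of the vertices. We prove that an $n$-vertex graph of stretch-width at most $k$ has rank-width $O(k\log n)$ and clique-width $2^{O(k)}\log n$. This answers a question of Bonnet and Duron, who had obtained a logarithmic bound for graphs of bounded degree. It follows that Maximum Independent Set, Dominating Set and many other problems can be solved in polynomial time on every class of bounded stretch-width, with no contraction sequence given. We also answer a second question of theirs, by showing that exponentially long subdivisions of arbitrary graphs have stretch-width at most $44$. The same construction shows that our bound on rank-width is optimal up to a constant factor.

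## 1 Introduction

Stretch-width was proposed in 2023 by Bonnet and Duron [7] as a middle ground between clique-width and twin-width [10]. It is defined by merging the vertices of a graph, two groups at a time, until one group is left. Two groups are joined by a *red edge* when some but not all of the possible edges between them are present. Twin-width limits the number of red edges at each group. Stretch-width also fixes a linear order of the vertices, and requires every red edge to jump over only a few groups in this order.

The reason to look for a middle ground is algorithmic. Bounded twin-width makes first-order model checking tractable, given a contraction sequence [10]. It does not help with problems such as Maximum Independent Set, because logarithmically long subdivisions of all graphs have twin-width at most $4$ [1]. Reduced bandwidth [11] is more restrictive, but it is still bounded on planar graphs.

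Stretch-width excludes both of these sources of hardness, and yet it is bounded on some classes of unbounded clique-width [7]. Bonnet and Duron showed that graphs of bounded stretch-width *and bounded degree* have tree-width $O(\log n)$. Without a bound on the degree, they obtained a subexponential algorithm for Maximum Independent Set.

Their theorem is one of several that derive a classical width bound from a restricted contraction sequence. Red components of bounded size characterise bounded clique-width [9]. Bergougnoux, Gajarský, Guśpiel, Hliněný, Pokrývka and Sokołowski [2] proved that graphs of twin-width $2$ without a large biclique have bounded tree-width. Heinrich, Lichter, Pakhomenko and Raßmann [13] made this bound linear and also treated dense graphs, and Bonnet and Chang [5] showed that twin-width $2$ implies bounded mim-width. For biclique-free classes of bounded reduced cutwidth, and hence of bounded stretch-width, Bonnet, Chang, Duron, Geniet and Kwon [6] obtained strongly sublinear tree-width.

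We study the following question, which to our knowledge has remained open.

**Question 1.1** (Bonnet and Duron [7])**.** Do graphs of bounded stretch-width have logarithmic clique-width, or at least logarithmic rank-width?

For bounded degree, the argument of [7] draws the edges as arcs over the vertex order and uses the fact that no two large sets of arcs cross each other. In dense graphs this fails already for cliques, whose stretch-width is $0$. We therefore work with the contraction sequence itself.

### Our contribution

We answer Question 1.1 positively. All logarithms are binary.

**Theorem 1.2.** *Let $G$ be a graph with $n\ge 2$ vertices and stretch-width at most $k$. Then $G$ has rank-width at most $(2k+3)(4\log n+1)$, and clique-width at most $(k+2)2^{k+2}$ times this number.*

A graph of clique-width $w$ without a $K_{p,p}$ subgraph has tree-width less than $3pw$ [12]. Hence the logarithmic tree-width bound of [7] extends from bounded degree to all biclique-free graphs. Theorem 1.2 also has the following algorithmic consequence.

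**Corollary 1.3.** *For every $k$ there are a constant $c$ and a polynomial-time algorithm which, given a graph $G$ with $n\ge2$ vertices, does one of the following:*

- *it correctly reports that $G$ has stretch-width more than $k$; or*
- *it returns a clique-width expression for $G$ with at most $c\log n$ labels, and a witness that $G$ has stretch-width at most $c\log n$.*

So any problem solvable in time $2^{O(w)}n^{O(1)}$ from an expression with $w$ labels is polynomial on every class of bounded stretch-width. Examples are Maximum Independent Set, Dominating Set [4], colouring with a fixed number of colours [15], and Feedback Vertex Set [3].

Bonnet and Duron also showed that exponentially long subdivisions of bounded-degree graphs have bounded stretch-width, and asked whether this holds for all graphs. It does.

**Theorem 1.4.** *Let $H$ be a graph with $h$ vertices and cutwidth $c$, and let $s\ge1$ be an integer. If $G$ arises from $H$ by subdividing every edge at least $h\,2^{\lceil c/s\rceil}$ times, then $G$ has stretch-width at most $44s$.*

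Since $c\le |E(H)|$, the case $s=1$ answers their question. Larger values of $s$ show that the rank-width bound of Theorem 1.2 is tight in both $k$ and $n$.

Our proof of Theorem 1.2 only uses cuts defined by intervals of the given order. For such cuts the theorem has a converse. Interval rank-width is defined in Section 2.

**Theorem 1.5.** *Let $\mathcal C$ be a class of ordered graphs closed under induced subgraphs. If $\mathcal C$ has bounded stretch-width, then its $n$-vertex members have interval rank-width $O(\log n)$. Otherwise, for every $n$ divisible by $4$, some $n$-vertex member has interval rank-width at least $n/12$.*

The method behind Theorem 1.2 comes from [2]. There, the contraction sequence is run backwards until a short red path carries many disjoint paths of the graph. An invariant, which charges lost paths to black neighbours, then shows that this structure can never disappear. We measure connectivity by rank, as is natural for dense graphs (compare [13]), and we replace the red path by an interval that meets few parts. In our setting the connectivity can disappear. The new observation is that whenever a bounded amount of it is lost, the interval can be halved.

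## 2 Related Definitions and Tools

Graphs are finite and simple. An *ordered graph* is a graph with a linear order on its vertices. For disjoint vertex sets $A,B$, let $\operatorname{rk}(A,B)$ be the rank over $\mathrm{GF}(2)$ of the $A\times B$ submatrix of the adjacency matrix. The *cut-rank* of $A$ is $\operatorname{rk}(A,V(G)\setminus A)$.

**Definition 2.1** (Rank-width [17])**.** A *decomposition* of $G$ is a rooted binary tree whose nodes are vertex sets. The root is $V(G)$, the leaves are singletons, and each inner node is the disjoint union of its two children. The *width* of a decomposition is the largest cut-rank of a node, and the *rank-width* of $G$ is the least width of a decomposition. The *interval rank-width* of an ordered graph is the least width of a decomposition in which every node is an interval.

Two disjoint vertex sets are *homogeneous* if either all or none of the possible edges between them are present. Two distinct parts of a vertex partition are *red-adjacent* if they are not homogeneous. As in [2], we read contraction sequences backwards.

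**Definition 2.2** (Uncontraction sequence)**.** An *uncontraction sequence* of an $n$-vertex graph $G$ is a sequence $\mathcal P_1,\dots,\mathcal P_n$ of partitions of $V(G)$ in which $\mathcal P_1=\{V(G)\}$ and each $\mathcal P_{t+1}$ arises from $\mathcal P_t$ by splitting one part in two. We call the index $t$ a *time*.

**Definition 2.3** (Stretch-width [7])**.** In an ordered graph, the *span* of a vertex set is the smallest interval containing it. The *reach* of a part $X$ of a partition is the span of the union of $X$ and all parts red-adjacent to $X$. The *stretch* of $X$ is the number of other parts whose span meets the reach of $X$.

An ordered graph has *stretch-width* at most $k$ if it has an uncontraction sequence in which every part has stretch at most $k$ at every time. The stretch-width of a graph is the minimum over all orders of its vertices.

Twin-width is defined in the same way, with the number of red-adjacent parts in place of the stretch. It is therefore at most the stretch-width. We use two known results.

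**Theorem 2.4** (Oum and Seymour [17])**.** *Given an $n$-vertex graph and an integer $r$, one can in time $2^{O(r)}n^{O(1)}$ either find a decomposition of width at most $3r+1$, or correctly report that the rank-width exceeds $r$.*

**Theorem 2.5** (Bonnet, Foucaud, Lehtilä and Parreau [8])**.** *If $G$ has twin-width at most $k$ and $S\subseteq V(G)$ is nonempty, then there are at most $(k+2)2^{k+1}|S|$ distinct sets $N(v)\cap S$ with $v\in V(G)$.*

A *clique-width expression* with $w$ labels builds a graph from labelled single vertices by three operations: disjoint union, relabelling, and adding all edges between two different labels. The *clique-width* is the least possible $w$.

The *classes* of a set $A\subseteq V(G)$ are obtained by grouping together the vertices of $A$ that have the same neighbours outside $A$. The next lemma is standard (see [7, 9, 18]).

**Lemma 2.6.** *Suppose we are given a decomposition of $G$ in which every node has at most $w$ classes. Then we can compute in polynomial time a clique-width expression with $2w$ labels, and an order with an uncontraction sequence of stretch less than $2w$.*

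*Proof.* Process the nodes from the leaves upwards. Let $A$ have children $A'$ and $A''$. Every class of $A'$ is homogeneous to every class of $A''$, and every class of $A$ is a union of classes of $A'$ and $A''$. For the expression, give the classes of the two children distinct labels, add the required edges, and relabel according to the classes of $A$.

For the second claim, order the vertices so that every node is an interval. At the node $A$, merge the classes of its children, two at a time, into the classes of $A$. At every moment, $V(G)$ is divided into disjoint nodes that each contain at most $2w$ parts, and parts in different nodes are homogeneous. So every reach stays inside one of these nodes. ∎

## 3 Proof of Theorem 1.2

We prove the following stronger statement about ordered graphs.

**Theorem 3.1.** *An ordered graph with $n\ge2$ vertices and stretch-width at most $k$ has interval rank-width at most $(2k+3)(4\log n+1)$.*

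The proof is by contradiction and has two steps.

- **Step I.** If the interval rank-width is large, then at some time there is an interval that meets only $2k+3$ parts and cannot be cut cheaply: each of its gaps is crossed, then or later, by unresolved edges of large rank.
- **Step II.** This structure survives further uncontractions. We can always pass to an interval of at most half the size while losing only $O(k)$ of the rank. After $\log n$ rounds the interval is too small to carry what is left.

Until the end of the proof of Theorem 3.1, fix an ordered graph $G$ on the vertex set $\{1,\dots,n\}$ and an uncontraction sequence $\mathcal P_1,\dots,\mathcal P_n$ of stretch at most $k$. Put
$$q=2k+3 .$$
For an interval $J$, let $N_t(J)$ be the number of parts of $\mathcal P_t$ that contain a vertex of $J$.

A pair of distinct vertices is *resolved at time $t$* if they lie in two distinct homogeneous parts of $\mathcal P_t$. Otherwise the pair is *unresolved*.

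**Observation 3.2.**

1. *$N_t(J)$ is nondecreasing in $t$, grows by at most one per step, and ends at $N_n(J)=|J|$.*
2. *A resolved pair stays resolved at all later times.*
3. *Let $u,u'$ lie in one part of $\mathcal P_t$ and let $v\notin\{u,u'\}$. Then $uv$ is resolved at time $t$ if and only if $u'v$ is. If they are resolved, then both or neither are edges.*
4. *If $u<v$ and $uv$ is unresolved at time $t$, then $N_t([u,v])\le k+1$.*

Item 4 holds because $[u,v]$ lies in the reach of the part containing $u$. It is the only place where the proof of Theorem 3.1 uses the bound on the stretch.

### 3.1 Proving Step I

For $0\le z\le n$, the *gap* $z$ separates $\{1,\dots,z\}$ from $\{z+1,\dots,n\}$. The interval $[a,b]$ has the *boundary gaps* $a-1$ and $b$, and the *inner gaps* $a,\dots,b-1$.

Let $R_t(z)$ be the matrix over $\mathrm{GF}(2)$ with rows $u\le z$ and columns $v>z$ whose entry at $(u,v)$ is $1$ exactly when $uv$ is an edge that is unresolved at time $t$. The rank of $R_t(z)$ need not be monotone in $t$, so we define the *load* of the gap $z$ as
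$$\lambda_t(z)=\max_{t'\ge t}\ \operatorname{rank}R_{t'}(z).$$
The load is nonincreasing in $t$, and the gaps $0$ and $n$ have load $0$.

A *window* is a pair $(J,t)$ of an interval and a time such that $N_t(J)\ge q$. Its *strength* is the minimum of $\lambda_t(z)$ over the inner gaps $z$ of $J$.

**Lemma 3.3.** *Let $B\ge0$. If $G$ has interval rank-width more than $2B+q$, then some window has strength more than $B$.*

*Proof.* Suppose that every window has strength at most $B$. We build a decomposition into intervals of width at most $2B+q$.

Call an interval $A$ *good* if, for some time $t$, we have $N_t(A)\le q$ and both boundary gaps of $A$ have load $\lambda_t$ at most $B$. The whole vertex set is good, with $t=1$.

We first show that a good interval $A=[a,b]$ has cut-rank at most $2B+q$. Write the adjacency matrix between $A$ and its complement as $M_1+M_2$, where $M_1$ records the edges resolved at time $t$ and $M_2$ records the unresolved ones.

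- By Observation 3.2(3), vertices in the same part of $\mathcal P_t$ have equal rows in $M_1$. So $\operatorname{rank}M_1\le q$.
- The columns of $M_2$ to the left of $A$ form a submatrix of the transpose of $R_t(a-1)$. Those to the right of $A$ form a submatrix of $R_t(b)$. So $\operatorname{rank}M_2\le2B$.

Next we show that a good interval $A$ with $|A|\ge q$ splits into two good intervals. By Observation 3.2(1), we can increase $t$ until $N_t(A)=q$. This does not increase the loads of the boundary gaps. Now $(A,t)$ is a window, so $A$ has an inner gap $z$ with $\lambda_t(z)\le B$. Cutting $A$ at $z$ gives two intervals that are good at the same time $t$.

Starting from the whole vertex set, split good intervals in this way until all have fewer than $q$ vertices. Then split these into intervals arbitrarily; their subsets have cut-rank less than $q$. The resulting decomposition has width at most $2B+q$. ∎

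### 3.2 Proving Step II

The unresolved edges across an inner gap of a window may leave the window on one side. The next lemma shows that they cannot do so on both sides.

**Lemma 3.4.** *Let $(J,t)$ be a window, let $z$ be an inner gap of $J$, and let $t'\ge t$. Then all nonzero rows of $R_{t'}(z)$ are indexed by vertices of $J$, or all its nonzero columns are.*

*Proof.* Let $J=[a,b]$. Since $N_{t'}(J)\ge2k+3$, one of $[a,z]$ and $[z+1,b]$ meets at least $k+2$ parts of $\mathcal P_{t'}$.

Suppose that $[a,z]$ does. If $u<a$ and $v>z$, then $[u,v]$ contains $[a,z]$, so $uv$ is resolved at time $t'$ by Observation 3.2(4). Hence the row of $u$ is zero. The other case is symmetric and gives the claim about columns. ∎

**Lemma 3.5.** *Let $(J,t)$ be a window of strength $\beta>2q$. Then there is a window $(J^+,t^+)$ with $|J^+|\le|J|/2$ and strength at least $\beta-2q$.*

*Proof.* By Lemma 3.4, every inner gap of $J$ has load at most $|J|$. Thus $|J|\ge\beta>2q$, and there is a first time $t^+\ge t$ with $N_{t^+}(J)\ge2q$.

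Let $J_1$ be the shortest initial interval of $J$ that meets $q$ parts of $\mathcal P_{t^+}$. At least $q$ other parts meet $J_2=J\setminus J_1$. So both $(J_1,t^+)$ and $(J_2,t^+)$ are windows. Let $J^+$ be the shorter of $J_1$ and $J_2$.

Consider an inner gap $z$ of $J^+$. We must show that $\lambda_{t^+}(z)\ge\beta-2q$. As $z$ is also an inner gap of $J$, there is a time $t'\ge t$ with $\operatorname{rank}R_{t'}(z)\ge\beta$. If $t'\ge t^+$, we are done.

Assume that $t\le t'<t^+$. Then the choice of $t^+$ and Observation 3.2(1) give $N_{t^+}(J)=2q$. Put
$$D=R_{t'}(z)-R_{t^+}(z).$$
By Observation 3.2(2), the entry of $D$ at $(u,v)$ is $1$ exactly when $uv$ is an edge that is unresolved at time $t'$ and resolved at time $t^+$.

Vertices in one part of $\mathcal P_{t^+}$ also lie in one part of $\mathcal P_{t'}$. We may therefore apply Observation 3.2(3) at both times. It shows that two rows of $D$ indexed by the same part of $\mathcal P_{t^+}$ are equal, and that the same holds for columns.

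Every nonzero entry of $D$ is a nonzero entry of $R_{t'}(z)$. By Lemma 3.4, all nonzero rows of $D$, or all its nonzero columns, are indexed by vertices of $J$. Hence $\operatorname{rank}D\le N_{t^+}(J)=2q$, and
$$\lambda_{t^+}(z)\ \ge\ \operatorname{rank}R_{t^+}(z)\ \ge\ \beta-2q. \qquad ∎$$

### 3.3 Concluding the Main Proof

*Proof of Theorem 3.1.* Suppose that the interval rank-width exceeds $q(4\log n+1)$. Lemma 3.3, with $B=2q\log n$, gives a window satisfying the following.

> **Invariant.** The window $(J,t)$ has strength more than $2q\log|J|$.

Every window has $|J|\ge q\ge3$, so the invariant implies that the strength exceeds $2q$. Lemma 3.5 then gives a window $(J^+,t^+)$ of strength more than
$$2q\log|J|-2q\ \ge\ 2q\log|J^+| .$$
The invariant thus holds again, for a strictly smaller interval. This cannot continue forever, and we have a contradiction. ∎

*Proof of Theorem 1.2.* The bound on rank-width follows from Theorem 3.1.

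For clique-width, let $A$ be a set of cut-rank at most $r$, where $r\ge1$. Choose a set $S$ of at most $r$ vertices outside $A$ whose columns span the column space of the cut matrix. Two vertices of $A$ with the same neighbours in $S$ then lie in the same class of $A$. As $G$ has twin-width at most $k$, Theorem 2.5 shows that
$$A\text{ has at most }(k+2)2^{k+1}r\text{ classes.}\tag{1}$$
Apply (1) to every node of an optimal decomposition, and then use Lemma 2.6. ∎

*Proof of Corollary 1.3.* Run the algorithm of Theorem 2.4 with $r=\lfloor(2k+3)(4\log n+1)\rfloor$. For fixed $k$, this takes polynomial time. If the rank-width exceeds $r$, then the stretch-width exceeds $k$ by Theorem 1.2.

Otherwise we obtain a decomposition of width at most $3r+1$. Count the classes of each node. If some node has more than $w=(k+2)2^{k+1}(3r+1)$ classes, then the stretch-width exceeds $k$ by (1). If not, Lemma 2.6 produces both outputs, and $2w=O(\log n)$. ∎

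### 3.4 Case of Long Subdivisions

The *cutwidth* of a graph is the least $c$ such that, in some vertex order, every gap is crossed by at most $c$ edges. As in [7], we let the subdivided edges run along the order at exponentially different speeds. To avoid any dependence on the degree, we keep the branch vertices as singletons until the last phase.

*Proof of Theorem 1.4.* We may assume that $c\ge1$. Let $v_1,\dots,v_h$ be an order of $V(H)$ attaining the cutwidth, and put $L=\lceil c/s\rceil$.

Each edge of $H$ crosses an interval of gaps, and interval graphs are perfect. So we can colour the edges with $c$ colours such that edges of one colour cross no common gap. By grouping the colours, we assign to each edge a *level* in $\{0,\dots,L-1\}$ such that every gap is crossed by at most $s$ edges of each level.

**The order.** We give each vertex of $G$ an integer *position*. The vertex $v_i$ has position $i2^L$.

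Let $e=v_iv_j$, with $i<j$, have level $\ell$. The *stations* of $e$ are the odd multiples of $2^\ell$ between $i2^L$ and $j2^L$. There are between $1$ and $h2^L$ of them. Divide the path formed by the subdivision vertices of $e$ into nonempty subpaths, called *segments*, one for each station. Going from $v_i$ to $v_j$, place the segments at the stations in increasing order.

Order $V(G)$ by position, keeping every segment consecutive and in its path order. The following hold.

- **(a)** Each occupied position holds either one branch vertex or at most $s$ segments.
- **(b)** If an end of an edge of $G$ has a position not divisible by $2^{\ell+1}$, where $\ell<L$, then the positions of the two ends differ by at most $2^{\ell+1}$.

We now describe the sequence in the direction of merging. All parts will be intervals.

**First phase.** In each segment, merge the vertices other than its two ends, from left to right. Red edges only join consecutive parts, so the stretch is at most $2$. Call the resulting partition $\mathcal Q_0$. By (a), it has at most $3s$ parts at each position.

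**Second phase.** For $0\le\ell\le L$, define $\mathcal Q_\ell$ as follows. At positions divisible by $2^\ell$, it agrees with $\mathcal Q_0$. All vertices lying strictly between two consecutive multiples of $2^\ell$ form one part, if there are any. For $\ell<L$, we pass from $\mathcal Q_\ell$ to $\mathcal Q_{\ell+1}$ by merging consecutive parts. Consider any partition met on the way.

If two parts are red-adjacent, then they are joined by an edge, and one of them is not a singleton. The end of the edge in that part is an inner vertex of a segment, or has a position not divisible by $2^{\ell+1}$. In both cases, using (b) for the latter, the ends of the edge have positions at most $2^{\ell+1}$ apart.

The positions within a single part also differ by at most $2^{\ell+1}$. So every reach lies in a range of positions of length at most $5\cdot2^{\ell+1}=10\cdot2^\ell$. This range contains at most $11$ multiples of $2^\ell$, and hence meets at most $11\cdot3s+12$ parts of $\mathcal Q_\ell$. The current partition is no finer than $\mathcal Q_\ell$, so the stretch is at most $33s+11\le44s$.

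**Last phase.** The parts of $\mathcal Q_L$ are $\{v_1\},B_1,\{v_2\},B_2,\dots,\{v_h\}$, in this order, with empty sets $B_i$ omitted. Every edge between two parts joins $B_i$ to $v_i$, $v_{i+1}$ or $B_{i+1}$, for some $i$. So adjacent parts are at most two places apart. This remains true when we merge the parts from left to right, and the stretch is at most $4$. ∎

**Corollary 3.6.** *For every $k\ge44$ there are arbitrarily large $n$ and $n$-vertex graphs of stretch-width at most $k$ and rank-width at least $\frac{k}{176}\log n$.*

*Proof.* Put $s=\lfloor k/44\rfloor\ge k/88$. The $g\times g$ grid has cutwidth at most $g+1$ and rank-width $g-1$ [14]. Subdivide each of its edges exactly $g^2\,2^{\lceil(g+1)/s\rceil}$ times. By Theorem 1.4, the resulting graph $G$ has stretch-width at most $k$. Its number $n$ of vertices satisfies
$$\log n\le\frac{g+1}{s}+4\log g+3\le\frac{2(g-1)}{s}$$
once $g$ is large enough.

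A subdivision vertex can be suppressed by a local complementation followed by a deletion, and neither operation increases rank-width [16]. Hence $G$ has rank-width at least $g-1\ge\frac s2\log n$. ∎

### 3.5 Case of Unbounded Stretch-width

For vertex sets of an ordered graph, write $A<B$ if every vertex of $A$ precedes every vertex of $B$. For $r\ge1$, an *$r$-cross* consists of sets $A<B<C<D$ with $\operatorname{rk}(A,C)\ge r$ and $\operatorname{rk}(B,D)\ge r$.

This is a rank version of the crossing sets of arcs used in [7] for bounded degree. The greedy merging in the next proof follows the treatment of matrix divisions in [7].

**Lemma 3.7.** *An ordered graph with no $r$-cross has stretch-width at most $10\cdot2^{4r}$.*

*Proof.* Consider a partition into intervals $P_1<\dots<P_m$. The *far set* $F_i$ of $P_i$ is the union of the $P_j$ with $|j-i|\ge3$. Call the partition *tame* if $\operatorname{rk}(P_i,F_i)\le4r$ for all $i$. The partition into singletons is tame.

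We claim that in a tame partition with $m\ge2$, some two consecutive intervals can be merged so that the result is tame. Merging can only shrink the far sets of the other intervals. It therefore suffices to find $Y=P_i\cup P_{i+1}$ that has rank at most $4r$ to its new far set, which consists of the $P_j$ with $j\le i-3$ or $j\ge i+4$.

A *bridge* is a triple $X<Y<Z$ of consecutive nonempty intervals, each a union of parts, such that $Y$ consists of exactly two parts and $\operatorname{rk}(X,Z)\ge r$.

If there is no bridge, take any $Y=P_i\cup P_{i+1}$. It has rank less than $r$ to each of the two sides of its far set, and the claim follows.

Otherwise, take a bridge $X<Y<Z$ with the fewest parts in total, and let $Y=P_i\cup P_{i+1}$. The far set of $Y$ is covered by four sets.

- The set of vertices before $X$, and the set of vertices after $Z$. The rank from $Y$ to either set is less than $r$, since otherwise it would form an $r$-cross with $X$, $Y$ and $Z$.
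- The set $X'$ of far vertices in $X$, and the set $Z'$ of far vertices in $Z$. If $\operatorname{rk}(X',Y)\ge r$, then $X'<P_{i-2}\cup P_{i-1}<Y$ is a smaller bridge. The same argument applies to $Z'$.

The total rank is less than $4r$, which proves the claim.

We thus obtain a chain of tame partitions from the singletons to $\{V(G)\}$. For a tame partition $\mathcal T$, let $\mathcal T^*$ be obtained by splitting each $P_i$ according to neighbourhoods in $F_i$. This divides $P_i$ into at most $2^{4r}$ parts.

If $\mathcal U$ follows $\mathcal T$ in the chain, then $\mathcal U^*$ is a coarsening of $\mathcal T^*$, because far sets only shrink. Pass from $\mathcal T^*$ to $\mathcal U^*$ by merging two parts at a time. During this process, each interval of $\mathcal U$ contains at most $2\cdot2^{4r}$ parts. Parts lying in intervals of $\mathcal U$ that are at least three places apart are homogeneous. So every reach lies within five consecutive intervals of $\mathcal U$, and the stretch is at most $10\cdot2^{4r}$. The first partition obtained consists of singletons, and the last one is $\{V(G)\}$. ∎

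*Proof of Theorem 1.5.* The first statement is Theorem 3.1.

Suppose that $\mathcal C$ has unbounded stretch-width, and let $n=4r$. By Lemma 3.7, some member of $\mathcal C$ has an $r$-cross $A<B<C<D$. Shrink the four sets to size $r$ so that the $A\times C$ and $B\times D$ matrices are nonsingular, and delete all other vertices. The result is an $n$-vertex member of $\mathcal C$.

Every decomposition into intervals has a node $I$ with $4r/3<|I|\le8r/3$. To find it, descend from the root through larger children. Deleting a row or a column lowers the rank by at most one, so
$$\operatorname{rk}(A\cap I,\ C\setminus I)\ \ge\ |A\cap I|-|C\cap I| .$$
Call $A,C$ *opposite*, and likewise $B,D$. The same inequality holds for each of the four sets and its opposite set.

Suppose that $I$ contains one of the four sets. If $I$ meets the opposite set, then it also contains the set between them, so it has at most $2r/3$ vertices in the opposite set. Hence the cut-rank of $I$ is at least $r/3$.

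If $I$ contains none of the four sets, then it lies in two consecutive ones. It has more than $2r/3$ vertices in one of them and misses the opposite set. Again its cut-rank is at least $r/3=n/12$. ∎

## 4 Conclusions

Graphs of bounded stretch-width have logarithmic clique-width, and a suitable expression can be found in polynomial time. The single-exponential algorithms for clique-width therefore run in polynomial time on these graphs. For hereditary classes of ordered graphs, bounded stretch-width is exactly the condition under which the interval rank-width is logarithmic rather than linear.

Bonnet and Duron asked a third question: whether the stretch-width of an unordered graph can be approximated efficiently. Corollary 1.3 does this within a factor $O(\log n)$ for every fixed value of the optimum. An approximation whose guarantee depends only on the optimum remains open.

Finally, our rank-width bound is optimal, but the passage to clique-width costs a factor exponential in $k$. We do not know whether this cost is necessary.

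**Question 4.1.** Does every $n$-vertex graph of stretch-width at most $k$ have clique-width $(k+1)^{O(1)}\cdot O(\log n)$?
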